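\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vol}{\operatorname{vol}}

\title{Recurrence and stability in generic spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the obstruction to time functions in a typical spacetime of dimension at most four. For an open and $C^\infty$-dense set of Lorentzian metrics with compact recurrent set, this set has finitely many classes, is the closure of the chronology violating set, is a manifold with boundary, and is stable up to isotopy. Without any compactness assumption or energy condition, every compactly generated Cauchy horizon of a generic metric is exponentially blue-shifted and contains incomplete null geodesics. The proofs rest on a Sard theorem for achronal null geodesics.
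\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Conley's theory \cite{conley} splits a flow into a recurrent part and a part on which a Lyapunov function is strictly monotone. Monclair \cite{monclair} carried it over to Lorentzian geometry, with time functions in the role of Lyapunov functions. Bernard and Suhr \cite{BS} extended it to closed cone fields and smooth functions (see also \cite{cones}). The obstruction to a time function is thus a closed set, the recurrent set, which is divided into classes. This set can be wild. For the metric $2\,du\,d\theta+f(u)\,d\theta^2$ on $\R\times S^1$ with $f\ge0$, it is $f^{-1}(0)\times S^1$, which may be a Cantor set of circles.

For flows, the next question is whether a typical system has finitely many classes and whether they survive perturbation. This is true on closed orientable surfaces \cite{peixoto} and false from dimension three on \cite{newhouse}. We prove that for spacetimes it is true up to dimension four.

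By a \textbf{metric} we mean a smooth time oriented Lorentzian metric on a connected manifold $M$ of dimension $n\ge2$. Spaces of metrics carry the Whitney topologies. We write $g\prec g'$ if future causal vectors of $g$ are future timelike for $g'$. The \textbf{chronology violating set} $V(g)$ is the union of the closed timelike curves. It splits into disjoint connected open sets $I^+(p)\cap I^-(p)$, the \textbf{chronology classes}. We use the definition of the \textbf{recurrent set} given in \cite{BS}, where wider cones replace the jumps of \cite{monclair}:
$$R(g)=\bigcap_{g'\succ g}V(g').$$
Two of its points are in the same \textbf{class} if they are in the same chronology class of every $g'\succ g$.

\begin{theo}\label{main}
Assume that $n\le4$. Among the metrics on $M$ with compact recurrent set (all metrics, if $M$ is closed), there is a $C^1$-open and $C^\infty$-dense set $\OO$ whose elements $g$ have the following properties.
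\begin{enumerate}
\item The set $R(g)$ has finitely many classes. Each one is a compact topological $n$-manifold with boundary whose interior is a chronology class. In particular $R(g)=\overline{V(g)}$.
\item If $g'$ is $C^1$-close to $g$, there is a homeomorphism of $M$, isotopic to the identity, that sends the classes of $g$ onto those of $g'$. It tends to the identity as $g'\to g$.
\item Two classes of $g$ are joined by a future timelike curve if and only if the corresponding classes of $g'$ are.
\end{enumerate}
\end{theo}

\subsection{Null lines and Cauchy horizons}
A \textbf{null line} is an inextendible achronal null geodesic. The condition that plays the role of hyperbolicity is that the frequency of a photon travelling on a null line in a compact part of $R(g)$ grows or decays exponentially. We call such metrics \textbf{non degenerate} (Definition \ref{def_nd}).

This condition is familiar from chronology protection. Hawking \cite{hawking} argued that a compactly generated Cauchy horizon contains, in general, a closed null geodesic that is incomplete, because light is blue-shifted at each turn. Chru\'sciel and Isenberg \cite{CI} then showed that the generators can be stably chaotic, with no attracting closed generator. Minguzzi \cite{boundary} notes that Hawking's claims on closed generators have no convincing proof. He proved that the generators are past complete \cite{complete}, which leaves room for a horizon with no blue-shift. We show that the blue-shift and the incompleteness are generic, whatever the dynamics of the generators.

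\begin{theo}\label{horizons}
If $n\le4$, non degenerate metrics form a residual subset of the space of all metrics on $M$, for the $C^\infty$ topology. Every non degenerate metric has the following properties.
\begin{enumerate}
\item If an achronal null ray is imprisoned in a compact set, then there is an incomplete null line.
\item On a compactly generated future Cauchy horizon, the frequency of every generator tends to zero exponentially towards the past, at a rate that does not depend on the generator. The generators accumulate in the past on null lines of the horizon, all of which are blue-shifted and future incomplete.
\end{enumerate}
\end{theo}

\begin{coro}\label{trichotomy}
A metric in $\OO$ is stably causal, totally vicious, or null geodesically incomplete.
\end{coro}

Conclusions of this type were known under the null convergence and generic curvature conditions \cite{kriele,lines}. Here no energy condition or field equation is imposed, and genericity is meant among all metrics.

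\subsection{A Sard theorem}
Density comes from a stronger statement: it is enough to widen the cones by a typical amount.

\begin{theo}\label{sard}
Assume that $n\le4$. Let $h$ be a Riemannian metric and let $I\ni0$ be an open interval on which $g_s=g-sh$ is Lorentzian.
\begin{enumerate}
\item For almost every $s\in I$, the metric $g_s$ is non degenerate.
\item If all the sets $V(g_s)$ lie in one compact set, then $g_s\in\OO$ for almost every $s\in I$.
\end{enumerate}
\end{theo}

The dimension enters through a comparison of exponents. Consider a recurrent null line of $g_s$ whose frequency is bounded below. It forces closed timelike curves of $g_{s+Cr^4}$ through every point of a transverse box with $n-2$ sides of length $r$ and one of length $r^2$. Such a box accounts for an interval of parameters of length $r^4$ and has volume $r^n$. Dimension four is the borderline case. We do not know whether Theorem \ref{main} holds for $n\ge5$, although non degeneracy implies finiteness in every dimension (Corollary \ref{spectral}).

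\subsection{Related work}
Structural stability of generic control systems on surfaces is due to Davydov \cite{davydov} (see also \cite{GD}). Colonius and Kliemann \cite{CK} compare control sets with chain control sets outside a countable set of parameters, and we use an argument of that kind in Lemma \ref{dichotomy}. For maps with bounded noise, persistence of attractors with smooth boundary is obtained in \cite{KL} from a normal hyperbolicity assumption.

Our proofs borrow several ideas. Working at almost every parameter of a monotone family goes back to Struwe \cite{struwe}. Low dimensional Sard theorems of a similar nature are known for $C^{1,1}$ functions \cite{bates}, distance functions \cite{fu} and Aubry sets \cite{FFR}. We also use versions of Mather's crossing argument \cite{mather}, of the Sacker--Sell criterion \cite{SS}, and of the timelike variations of imprisoned geodesics in \cite{HE,complete}.

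\subsection{Overview}
Section \ref{sec:rec} sets up recurrence and non degeneracy, and section \ref{sec:var} contains the local estimates. The first half of Theorem \ref{sard} is proved in section \ref{sec:sard}. Section \ref{sec:spectral} shows that there are finitely many classes. Section \ref{sec:stab} completes Theorems \ref{main} and \ref{sard}, and section \ref{sec:hor} deals with Cauchy horizons.

\section{Recurrence and null lines}\label{sec:rec}

We refer to \cite{HE} for basic causality theory. Causal curves are Lipschitz and future directed, closed ones are seen as periodic maps on $\R$, and $x\ll y$ means $y\in I^+(x)$. In a family $g_s=g-sh$, we have $g_s\prec g_{s'}$ for $s<s'$, and $\ll_s$ refers to $g_s$.

\subsection{The recurrent set}
\begin{lemme}\label{closure}
If $g\prec g'$, then $\overline{I^\pm_g(p)}\subset I^\pm_{g'}(p)\cup\{p\}$ and $\overline{V(g)}\subset V(g')$.
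\end{lemme}
\begin{proof}
Let $x_j\to x$, where $x_j$ is the endpoint of a timelike curve that starts at $p\ne x$, or that is closed. Short arcs of these curves ending at $x_j$ subconverge to a non constant $g$-causal arc ending at $x$. Hence the $j$-th curve meets $I^-_{g'}(x)$ for some large $j$. Arcs starting at $x_j$ are treated in the same way, along the same subsequence.
\end{proof}

It follows that $R(g)$ is closed, and that if $x\notin R(g)$, then $x'\notin R(g')$ for $x'$ close to $x$ and $g'$ $C^0$-close to $g$. Note also that a connected subset of $R(g)$ lies in a single chronology class of each $g'\succ g$.

By \cite[Theorems 1 and 2]{BS}, there is a smooth function $f$ such that $df=0$ on $R(g)$ and $df>0$ on non zero future causal vectors based outside $R(g)$. We only need it for the next lemma, which is empty when $M$ is closed.

\begin{lemme}\label{confine}
If $R(g)$ is compact, there is $g^+\succ g$ such that $V(g^+)$ is relatively compact.
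\end{lemme}
\begin{proof}
Let $U\subset\operatorname{int}Q$ be compact neighbourhoods of $R(g)$. There are $g'\succ g$ and $c>0$ such that $f$ increases by at least $c$ along any $g'$-causal arc that crosses $Q\setminus\operatorname{int}U$ from $\partial U$ to $\partial Q$. By Sard's theorem, $R(g)$ has an open neighbourhood $W\subset U$ such that $f(W)$ is covered by finitely many disjoint closed intervals of length less than $c$.

Choose $g\prec g^+\prec g'$ such that $df>0$ on the future causal vectors of $g^+$ outside $W$. Along a $g^+$-causal curve, $f$ is increasing whenever its value is outside these intervals. On a closed one it therefore stays in a single interval. Such a curve meets $W$, so it cannot leave $Q$.
\end{proof}

\subsection{The frequency of a null line}
Fix a future timelike vector field $T$, and parametrise causal curves by $g(T,\dot\sigma)=-1$. Set
$$k(v)=-g(\nabla_vT,v),\qquad \beta(t)=\int_0^tk(\dot\sigma).$$
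If $\gamma$ is a null geodesic and $\omega=e^\beta$, then $\omega\dot\gamma$ is parallel. Thus $\omega$ is the \textbf{frequency} measured by $T$, and $\int dt/\omega$ is an affine parameter. A null line contained in a compact set is defined on $\R$. It is \textbf{blue-shifted} if there are $c,C>0$ such that
$$\beta(t')-\beta(t)\ge c(t'-t)-C\qquad\text{for all }t\le t',$$
and \textbf{red-shifted} if $-\beta$ has this property. It is future incomplete in the first case and past incomplete in the second.

\begin{defi}\label{def_nd}
A metric $g$ is non degenerate over a compact set $Q$ if every null line contained in $Q\cap R(g)$ is blue-shifted or red-shifted, with constants $c,C$ that do not depend on the line. It is non degenerate if this holds for all $Q$.
\end{defi}

This does not depend on $T$. Let $\Lambda(g,Q)$ be the set of tangent vectors of the null lines contained in $Q\cap R(g)$.

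\begin{lemme}\label{open}
The set $\Lambda(g,Q)$ is compact, and non degeneracy over $Q$ is a $C^1$-open condition.
\end{lemme}
\begin{proof}
A normalised null vector $v$ is outside $\Lambda(g,Q)$ exactly when a compact arc of its geodesic leaves $Q$, or leaves $R(g)$, or contains two chronologically related points. Each of these properties survives small changes of $v$ and $C^1$-small changes of $g$. Hence $\Lambda(g,Q)$ is compact and upper semi continuous in $g$.

Non degeneracy over $Q$ is equivalent to the existence of $\tau>0$ such that $\beta(\tau)\neq0$ for all initial vectors in $\Lambda(g,Q)$. Indeed, $|\beta(t+\tau)-\beta(t)|$ is then bounded below, and the sign of $\beta(t+\tau)-\beta(t)$ is constant along each line. This last condition is open.
\end{proof}

\section{Variations of causal curves}\label{sec:var}

In this section, curves stay in a compact set and $s$ stays in a compact interval. All constants are uniform.

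Let $\sigma$ be a Lipschitz curve of bounded speed, and $J$ a Lipschitz vector field along $\sigma$ with $J$ and $\nabla J$ small. Set $\sigma_J=\exp_\sigma(J)$. By the Jacobi equation, $\dot\sigma_J$ differs from the parallel transport of $\dot\sigma+\nabla J$ by $O(|J|^2)$. Hence
\begin{equation}\label{var}
g(\dot\sigma_J,\dot\sigma_J)=g(\dot\sigma,\dot\sigma)+2g(\dot\sigma,\nabla J)+O(|J|^2+|\nabla J|^2).
\end{equation}
We write $x[\delta]=\exp_x(\delta T)$. If $g(T,\dot\sigma)=-1$, the curve $\sigma[\p]:t\mapsto\sigma(t)[\p(t)]$ satisfies
\begin{equation}\label{varT}
g(\dot{\sigma}[\p],\dot{\sigma}[\p])=g(\dot\sigma,\dot\sigma)-2\big(\p'+k(\dot\sigma)\p\big)+O(\p^2+\p'^2),
\end{equation}
where $\dot\sigma[\p]$ denotes its velocity. The same formula holds with $g(\cdot,\cdot)$ replaced by $g'(\cdot,\cdot)$ for another metric $g'$, still using $k$ and $\exp$ of $g$, up to an additional error $O\big(\|g'-g\|_{C^1}(|\p|+|\p'|)\big)$.

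\begin{lemme}\label{local}
There are $A,c>0$ with the following property. Let $\gamma$ be a null geodesic of $g_s$, let $\xi=-g_s(\dot\gamma(0),\cdot)$, let $0<\ell\le1$, and let $\delta,\e\ge0$ be small. Write $y=\gamma(0)+w$ in a fixed chart. Then
\begin{align*}
\xi(w)+c(\delta+\ell\e)>A(|w|^2+\delta^2)/\ell\ &\Longrightarrow\ \gamma(-\ell)[-\delta]\ll_{s+\e}y,\\
-\xi(w)+c(\delta+\ell\e)>A(|w|^2+\delta^2)/\ell\ &\Longrightarrow\ y\ll_{s+\e}\gamma(\ell)[\delta].
\end{align*}
\end{lemme}
\begin{proof}
We prove the first implication. If $A$ is large, the hypothesis makes $(|w|+\delta)/\ell$ small. Since $\exp_{\gamma(0)}w=\gamma(0)+w+O(|w|^2)$, we may assume that $y=\exp_{\gamma(0)}w$ after increasing $A$.

Give $\gamma|_{[-\ell,0]}$ the affine parameter with $\omega(0)=1$. Its range $\ell'$ is comparable to $\ell$. Let $J$ go linearly, in a parallel frame, from $-\delta T$ to $w$. By \eqref{var}, the squared $g_{s+\e}$-norm of $\dot\gamma_J$ is at most
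$$-\frac{2}{\ell'}\big(\xi(w)+\delta\,\omega(-\ell)\big)+\frac{C}{\ell^2}(|w|^2+\delta^2)-\frac{\e}{C}.$$
This is negative for suitable $A$ and $c$.
\end{proof}

A \textbf{slice} is a level set of the first coordinate in a relatively compact chart where these level sets are uniformly spacelike. We see it as a subset of $\R^{n-1}$. Let $\gamma$ cross a slice at $z=\gamma(0)$. The restriction of $\xi$ to the slice is $w\mapsto a\,\nu\cdot w$, where $\nu$ is a Euclidean unit vector and $a>0$ is bounded above and below. The velocity $\dot\gamma(0)$ is a smooth function of $(z,\nu,s)$.

By Lemma \ref{local} with $\delta=\e=0$, there is $c_1>0$ such that the open balls $U^\pm_z$ of the slice with radius $\rho=c_1\ell$ and centres $z\pm\rho\nu$ satisfy
\begin{equation}\label{balls}
U^+_z\subset I^+(\gamma(-\ell)),\qquad U^-_z\subset I^-(\gamma(\ell)).
\end{equation}

\begin{lemme}\label{cross}
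Consider two such pairs $(z,\nu)$, $(z',\nu')$ and set $w=z'-z$. If $U^+_z\cap U^-_{z'}=\emptyset$ or $U^-_z\cap U^+_{z'}=\emptyset$, then
$$\rho^2|\nu-\nu'|^2\le6|w|^2+8\rho\,|\nu\cdot w|.$$
\end{lemme}
\begin{proof}
The centres of the disjoint balls are at distance at least $2\rho$, and $|\nu+\nu'|^2=4-|\nu-\nu'|^2$. Hence
$$\rho^2|\nu-\nu'|^2\le|w|^2+2\rho|(\nu+\nu')\cdot w|\le|w|^2+4\rho|\nu\cdot w|+2\rho|w||\nu-\nu'|.$$
The last term is at most $2|w|^2+\frac12\rho^2|\nu-\nu'|^2$.
\end{proof}

\section{A Sard theorem for null lines}\label{sec:sard}

\subsection{A covering lemma}
\begin{lemme}\label{grid}
Let $Z\subset\R^m$ be bounded, $s:Z\to\R$ a function and $C>0$. Assume that there are finite covers of $Z$ by rectangular boxes $B_i$ of arbitrarily small diameter, each meeting $Z$, such that no point lies in more than $C$ boxes and
$$|s(z)-s(z')|\le C\eta^2\vol(B_i)$$
whenever $z,z'\in Z\cap B_i$, $z-z'\in\eta(B_i-B_i)$ and $0<\eta\le1$. Then $s(Z)$ has measure zero.
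\end{lemme}
\begin{proof}
Fix $N\ge2$ and cut each box into $N^m$ equal cells. If the interior of every cell of $B_i$ meets $Z$, then any two points of $Z\cap B_i$ are joined by at most $N+1$ steps in $Z$ between neighbouring cells. Taking $\eta=2/N$, we see that $s$ oscillates by at most $8C\vol(B_i)/N$ on $Z\cap B_i$. Otherwise, $\vol(B_i)\le N^m\vol(B_i\setminus\overline Z)$, and the oscillation is at most $C\vol(B_i)$.

If the boxes have diameter at most $r$ and $Z_r$ is the closed $r$-neighbourhood of $Z$, the outer measure of $s(Z)$ is therefore at most
$$8C^2\vol(Z_r)/N+C^2N^m\vol(Z_r\setminus\overline Z).$$
Let $r\to0$, then $N\to\infty$.
\end{proof}

Using squares, we recover a known fact \cite{bates}.

\begin{coro}\label{plane}
If $Z\subset\R^2$ is bounded and $|s(z)-s(z')|\le C|z-z'|^2$ on $Z$, then $s(Z)$ has measure zero.
\end{coro}

\subsection{Lines whose frequency is bounded below}
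We consider the family of Theorem \ref{sard}. We may restrict $s$ to a compact subinterval of $I$, and choose $T$ timelike for all these metrics.

\begin{lemme}\label{quartic}
Let $Q$ be compact and $j\ge1$. There are $C,r_0>0$ with the following property. Let $\gamma$ be a null line of $g_s$ in $Q\cap R(g_s)$ such that $\omega\ge\omega(0)/j$ on $\R$. If $0<r<r_0$ and $|w|^2+|\xi(w)|\le r^2$, then $y=\gamma(0)+w$ belongs to $V(g_{s+Cr^4})$.
\end{lemme}
\begin{proof}
Let $\delta$ be a large fixed multiple of $r^2$. Lemma \ref{local} gives
$$\gamma(-1)[-\delta]\ll_sy\ll_s\gamma(1)[\delta].$$
Let $L=1+1/\delta$. For $t\in[1,L]$, set
$$\p(t)=\delta\,\frac{\omega(1)}{\omega(t)}\big(1-\delta(t-1)\big).$$
Then $\p(1)=\delta$, $\p(L)=0$ and $\p'+k\p=-\delta^2\omega(1)/\omega$. Since $\omega(1)/\omega$ is bounded, $\p$ and $\p'$ are $O(\delta)$. By \eqref{varT}, the curve $\gamma[\p]$ is timelike for $g_{s'}$, where $s'=s+C\delta^2$. Hence $y\ll_{s'}\gamma(L)$, and symmetrically $\gamma(-L)\ll_{s'}y$. Finally $\gamma(L)\ll_{s'}\gamma(-L)$, because $\gamma$ is a connected subset of $R(g_s)$.
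\end{proof}

\begin{prop}\label{nocritical}
Assume that $n\le4$. For almost every $s$, every null line of $g_s$ contained in a compact subset of $R(g_s)$ satisfies $\inf\omega=0$.
\end{prop}
\begin{proof}
Countably many slices suffice to meet every null geodesic. We can therefore fix $Q$, $j$ and a slice, and consider the set $E$ of those $s$ for which a line $\gamma_s$ as in Lemma \ref{quartic} crosses the slice at time $0$. Choose one such line for each $s\in E$, and let $z_s,\nu_s$ be its point and unit vector in the slice.

\smallskip\noindent\textbf{First step:} Comparing two lines.

Let $s<s'$ be in $E$. Write $\gamma,z,\nu$ and $\gamma',z',\nu'$ for their data, and $w=z'-z$. As $\gamma'$ is achronal, $z'\notin V(g_{s'})$. Lemma \ref{quartic} then gives
\begin{equation}\label{est1}
|s'-s|\le C\big(|w|^2+|\nu\cdot w|\big)^2.
\end{equation}
(If $w$ is not small, this holds because $s$ is bounded.)

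Take $\ell=1$ in \eqref{balls}. If there were points $y_1\in U^+_{z'}\cap U^-_z$ and $y_2\in U^+_z\cap U^-_{z'}$, we would have, for the metric $g_{s'}$,
$$\gamma'(-1)\ll y_1\ll\gamma(1)\ll\gamma(-1)\ll y_2\ll\gamma'(1).$$
This contradicts achronality. Lemma \ref{cross} applies, and
\begin{equation}\label{est2}
|\nu-\nu'|^2\le C\big(|w|^2+|\nu\cdot w|\big).
\end{equation}
The hypothesis of that lemma is symmetric, so \eqref{est2} also holds with $\nu'\cdot w$. The quantities $|w|^2+|\nu\cdot w|$ and $|w|^2+|\nu'\cdot w|$ are thus comparable, and both estimates hold for either order of $s$ and $s'$. By \eqref{est1}, $s$ is a function on the set $Z=\{z_s: s\in E\}\subset\R^{n-1}$.

\smallskip\noindent\textbf{Second step:} Covering $Z$.

For $z\in Z$ and $r\le1$, let $B(z,r)$ be a box centred at $z$, with half-side $r^2$ along $\nu$ and $r$ along $n-2$ orthogonal directions. Its volume is $2^{n-1}r^n\ge r^4$.

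Suppose that $B(z,r)$ meets $B(z',r)$. Then $|w|\le Cr$ and $|\nu\cdot w|\le2r^2+Cr|\nu-\nu'|$, so \eqref{est2} yields $|\nu-\nu'|\le Cr$. Hence $B(z',r)\subset B(z,C_1r)$ for a uniform constant $C_1$.

Take a maximal family of disjoint boxes $B(z_i,r)$, with $r$ small. The boxes $B_i=B(z_i,C_1r)$ cover $Z$. Those that meet a given $B_i$ lie in $B(z_i,C_1^2r)$, so their number is bounded, by comparison of volumes.

Let $z,z'\in Z\cap B_i$ with $w=z'-z\in\eta(B_i-B_i)$. By \eqref{est2}, the vector $\nu$ is within $Cr$ of the axis of $B_i$. Hence $|w|\le C\eta r$ and $|\nu\cdot w|\le C\eta r^2$. By \eqref{est1},
$$|s-s'|\le C\eta^2r^4\le C\eta^2\vol(B_i).$$
Lemma \ref{grid} shows that $E$ has measure zero.
\end{proof}

\subsection{Exponential shift}
Let $\mathcal D\subset M$ be countable and dense. Let $E_0$ be the countable set of numbers $\inf\{s\in I:p\ll_sq\}$, for $p,q\in\mathcal D$.

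\begin{lemme}\label{dichotomy}
If $s\notin E_0$ and $\inf\omega=0$ on every null line in $Q\cap R(g_s)$, then $g_s$ is non degenerate over $Q$.
\end{lemme}
\begin{proof}
By compactness of $\Lambda(g_s,Q)$, there is $\tau$ such that on each of these lines, every time $t$ is within $\tau$ of a time $t'$ with $\beta(t')<\beta(t)-1$. Iterating from a time $t_0$, we get a sequence with steps at most $\tau$ and $\beta(t_j)\le\beta(t_0)-j$. It must tend to $-\infty$ or to $+\infty$. Hence, with a uniform $C$, the inequality
\begin{equation}\label{decay}
\beta(t)\le\beta(t_0)-|t-t_0|/\tau+C
\end{equation}
holds for all $t\le t_0$, or holds for all $t\ge t_0$. If the first alternative is true for every $t_0$, the line is blue-shifted. If the second is, the line is red-shifted. It remains to exclude a line $\gamma$ on which both occur.

On such a line, $\beta\to-\infty$ at both ends. The first alternative must then hold for $t_0$ near $-\infty$, and the second for $t_0$ near $+\infty$. After increasing $C$, \eqref{decay} holds for $t\le t_0\le0$ and for $0\le t_0\le t$. Define
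$$\psi(t)=\int_{-\infty}^te^{\beta(u)-\beta(t)}du\quad(t<0),\qquad\psi(t)=-\int_t^{+\infty}e^{\beta(u)-\beta(t)}du\quad(t>0).$$
Then $\psi'+k\psi=1$ and $1/C_0\le|\psi|\le C_0$ for some $C_0$.

For $1\le|t|\le L$, let $\lambda(t)=\lambda_0e^{-(L-|t|)/2C_0}$ and $\p=\lambda\psi$. We have $\p'+k\p\ge\lambda/2$, while $\p$ and $\p'$ are $O(\lambda)$. By \eqref{varT}, both pieces of $\gamma[\p]$ are $g_s$-timelike if $\lambda_0$ is small, independently of $L$. Now fix $\e>0$. We have $\gamma(-1)\ll_{s+\e}\gamma(1)$, and $\p(\pm1)\to0$ as $L\to\infty$. With $\delta=\lambda_0/C_0$, we get
$$\gamma(-L)[\delta]\ll_{s+\e}\gamma(L)[-\delta]\qquad\text{for all large }L.$$

Take $L_j\to\infty$ such that $\gamma(\pm L_j)$ converge. There are $p,q\in\mathcal D$ such that, for large $j$,
$$\gamma(-L_j)\ll_sp\ll_s\gamma(-L_j)[\delta],\qquad\gamma(L_j)[-\delta]\ll_sq\ll_s\gamma(L_j).$$
Then $p\ll_{s+\e}q$ for all $\e>0$. But $p\ll_sq$ is impossible, since $\gamma$ is achronal. Hence $s\in E_0$, a contradiction.
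\end{proof}

Proposition \ref{nocritical} and Lemma \ref{dichotomy} prove Theorem \ref{sard}(1).

\section{Spectral decomposition}\label{sec:spectral}

In this section $n$ is arbitrary, and $g$ is a non degenerate metric with compact recurrent set. By Lemma \ref{confine}, we can choose $h$ such that $g_s=g-sh$ is Lorentzian for $|s|\le1$ and $\overline{V(g_1)}$ has a compact neighbourhood $Q$. Any metric wider than $g$ is wider than $g_s$ on $Q$ for some $s>0$. With Lemma \ref{closure}, this gives $R(g)=\bigcap_{s>0}\overline{V(g_s)}$.

We say that $g'$ is \textbf{$\mu$-close} to $g$ if $-\mu h<g'-g<\mu h$ on $M$ and $\|g'-g\|_{C^1(Q)}<\mu$. This is a $C^1$-open condition. The parametrisation of curves, the function $k$ and the notation $x[\delta]$ refer to $g$. The following is a shadowing lemma for closed causal curves.

\begin{prop}\label{shadow}
There are points $p_1,\dots,p_N$ and constants $\mu,C>0$ such that each closed $g_{2\mu}$-causal curve $\sigma$ has an index $i$ with the following properties.
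\begin{enumerate}
\item If $\sigma$ passes through $p_j$, then $i=j$.
\item If $g'$ is $\mu$-close to $g$, $0<\e\le2\mu$, and $\sigma$ is causal for $g'-\e h$, then
$$\sigma(t)[-C\e]\ll_{g'}p_i\ll_{g'}\sigma(t)[C\e]\qquad\text{for all }t.$$
\end{enumerate}
Moreover, $p_1,\dots,p_N\in V(g')$ for every $\mu$-close $g'$.
\end{prop}

\begin{proof}
Choose $\tau$ such that $|\beta(t+\tau)-\beta(t)|\ge2$ on all null lines in $R(g)$. Given $\eta>0$, call an interval $[a,b]$ \textbf{loose} for $\sigma$ if $b-a\ge1$ and there is a ball $D$ of radius $\eta$ such that
$$\sigma(a)[\eta]\ll_{-\eta}y\ll_{-\eta}\sigma(b)[-\eta]\qquad\text{for all }y\in D.$$
Call an interval \textbf{tight} if it contains no loose interval.

\smallskip\noindent\textbf{First step:} There are $L\ge\tau$ and $\eta>0$ such that, if $\sigma$ is a closed $g_\eta$-causal curve and $[t-L,t+L]$ is tight, then $|\beta(t+\tau)-\beta(t)|\ge1$.

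Otherwise, take counterexamples $\sigma_j$ with $L=j$, $\eta=1/j$ and $t=0$. A subsequence converges locally uniformly to a $g$-causal curve $\gamma:\R\to R(g)$.

Suppose that $\gamma$ is not achronal. Then $\gamma(a)\ll\gamma(b)$ for some $a,b$, and we may increase $b$ so that $b-a\ge1$. The interval $[a,b]$ is then loose for $\sigma_j$ when $j$ is large, a contradiction.

So $\gamma$ is a null line. The velocities $\dot\sigma_j$ converge weakly to $\dot\gamma$, and $g(\dot\sigma_j,\dot\sigma_j)\le o(1)$ while $g(\dot\gamma,\dot\gamma)=0$. The function $v\mapsto g(v,v)$ is uniformly convex on the hyperplanes $\{g(T,v)=-1\}$, so the convergence is strong in $L^2[0,\tau]$. Hence $\int_0^\tau k(\dot\sigma_j)\to\int_0^\tau k(\dot\gamma)$, which contradicts the choice of $\tau$.

\smallskip\noindent\textbf{Second step:} Pushing a tight arc.

Let $[a,b]$ be tight. The sign of $\beta(t+\tau)-\beta(t)$ is constant for $t\in[a+L,b-L]$. Define
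$$\psi(t)=\int_a^te^{\beta(u)-\beta(t)}du\qquad\text{or}\qquad\psi(t)=-\int_t^be^{\beta(u)-\beta(t)}du,$$
according to whether this sign is positive or negative. Either choice will do if $b-a<2L$. Then $\psi'+k(\dot\sigma)\psi=1$, and $|\psi|\le C_0$ for a constant $C_0$ independent of $\sigma,a,b$. If all of $\R$ is tight, we take infinite endpoints. In that case $\psi$ is periodic, and we may also assume that $|\psi|\ge1/C_0$.

Let $g'$ and $\e$ be as in (2). By \eqref{varT} and the remark after it, the velocity of $\sigma[\lambda\psi]$, for small $\lambda>0$, has squared $g'$-norm at most
$$C\e-2\lambda+C\lambda^2+C\mu\lambda.$$
There are thus $C_1,\lambda_0>0$ such that, for $\mu$ small, $\sigma[\lambda\psi]$ is $g'$-timelike whenever $C_1\e\le\lambda\le\lambda_0$. We set $\delta=2C_0C_1\e$, and take $\mu$ so small that $2\mu\le\eta$, $\delta<\eta$ and $C_1\e<\lambda_0/2$.

\smallskip\noindent\textbf{Third step:} There is a ball $D(\sigma)$ of fixed radius, independent of $g'$ and $\e$, that lies in a chronology class $\Gamma$ of $g'$ such that
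\begin{equation}\label{near}
\sigma(t)[-\delta]\in I^-_{g'}(\Gamma),\qquad\sigma(t)[\delta]\in I^+_{g'}(\Gamma)\qquad\text{for all }t.
\end{equation}

Suppose first that there is no loose interval. The curves $\sigma[\lambda\psi]$ for $C_1\e\le\lambda\le\lambda_0$ are closed and $g'$-timelike. Their union is connected, so it lies in one class $\Gamma$. Taking $\lambda=C_1\e$ gives \eqref{near}. The class $\Gamma$ contains the diamond between $\sigma(0)[\lambda_0\psi(0)/2]$ and $\sigma(0)[\lambda_0\psi(0)]$. This diamond contains a ball of fixed radius that can be chosen independently of $g'$.

Suppose now that $[a_0,b_0]$ is loose, and let $D(\sigma)$ be its ball. We claim that
\begin{equation}\label{track}
\sigma(a)[-\delta]\ll_{g'}\sigma(b)[\delta]\qquad\text{for all }a\le b.
\end{equation}
A maximal family of loose subintervals with disjoint interiors cuts $[a,b]$ into intervals that are alternately tight and loose. The first and last ones are tight, and tight ones may be reduced to a point. On a tight interval $[a',b']$, the second step gives $\sigma(a')[-\delta]\ll_{g'}\sigma(b')[\delta]$. On a loose one, $\sigma(a')[\delta]\ll_{g'}\sigma(b')[-\delta]$. Concatenation proves \eqref{track}.

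As $\sigma$ is periodic, \eqref{track} holds for all $a$ and $b$. Since $\sigma(a_0)[\delta]\ll_{g'}y\ll_{g'}\sigma(b_0)[-\delta]$ for all $y\in D(\sigma)$, the ball lies in one chronology class and \eqref{near} holds.

\smallskip\noindent\textbf{Fourth step:} Choice of the points $p_i$.

Only finitely many chronology classes $\Gamma_1,\dots,\Gamma_N$ of $g$ contain a ball of this fixed radius, because they are disjoint subsets of $Q$. The centres of such balls form a compact subset $Y_i$ of $\Gamma_i$. Choose $p_i\in Y_i$. If $\mu$ is small, $Y_i$ lies in a single chronology class of $g_{-\mu}$, hence of any $\mu$-close metric.

The third step, applied to $g'=g$ and $\e=2\mu$, shows that $D(\sigma)\subset\Gamma_i$ for some $i$. This is the index of $\sigma$. For general $g'$, the class $\Gamma$ contains the centre of $D(\sigma)$, hence $p_i$, and (2) follows.

Finally, if $\sigma$ passes through $p_j$, then $p_j[-2C\mu]\ll_gp_i\ll_gp_j[2C\mu]$. For small $\mu$ both outer points are in $\Gamma_j$, so $i=j$.
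\end{proof}

For a metric $g'$ that is $\mu$-close to $g$, we set
$$F_i=I^+_{g'}(p_i),\qquad P_i=I^-_{g'}(p_i),\qquad K_i=\overline{F_i}\cap\overline{P_i}.$$

\begin{coro}\label{spectral}
The classes of $R(g')$ are the $N$ disjoint compact sets $K_i$. The chronology classes of $g'$ are their interiors $F_i\cap P_i$.
\end{coro}
\begin{proof}
A point $x\in R(g')$ lies on a closed timelike curve of $g'-\e h$ for every small $\e>0$. Along a sequence $\e\to0$ the index is constant, so $x\in K_i$ for some $i$. Conversely, by Lemma \ref{closure}, $K_i$ lies in the chronology class of $p_i$ for every metric wider than $g'$. These chronology classes are distinct for $g_{2\mu}\succ g'$, by Proposition \ref{shadow}(1).

If $x\in K_i$ and $x\ll_{g'}x$, then $x\in F_i\cap P_i$, because $I^\pm_{g'}(x)$ are neighbourhoods of $x$. Likewise, a point interior to $K_i$ has points of $K_i$ in its past and in its future, so it belongs to $F_i\cap P_i$.
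\end{proof}

\section{Stability of the recurrent set}\label{sec:stab}

We keep the notation of section \ref{sec:spectral} and drop the index $i$. Even for non degenerate metrics, the topology of $K$ can change when $\partial F$ and $\partial P$ touch. For $x\in K$, let $N^+(x)$ be the set of normalised future null vectors at $x$ whose past geodesic ray stays in $K\setminus F$. Let $N^-(x)$ be the set of those whose future ray stays in $K\setminus P$.

If $x\in K\setminus F$, then $N^+(x)\neq\emptyset$. Indeed, $p\notin\partial F$, so $x$ is the endpoint of a past inextendible generator of $\partial F$, and this generator stays in the past set $\overline P$. Similarly, $N^-(x)\ne\emptyset$ if $x\in K\setminus P$.

\begin{defi}
A point $x\in K$ is a \textbf{pinch point} if $0$ belongs to the convex hull of $N^+(x)\cup(-N^-(x))$.
\end{defi}

At a pinch point there is a relation $\sum a_lv_l=\sum b_lv'_l$, with $v_l\in N^+(x)$, $v'_l\in N^-(x)$ and positive coefficients. By the normalisation, we may assume that $\sum a_l=\sum b_l=1$. In particular $x\notin F\cup P$.

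\subsection{Pinch points are exceptional}
\begin{prop}\label{nopinch}
Assume that $n\le4$. For almost every $s$ close to $0$, the metric $g_s$ has no pinch point.
\end{prop}
\begin{proof}
We restrict $s$ to an interval of length at most $\mu/2$ on which $g_s$ is $\mu$-close to $g$. We fix the index $i$ and write $F_s,P_s,K_s$. For each bad $s$, choose one pinch point and one relation. We will split the bad set into countably many pieces, to each of which Corollary \ref{plane} applies.

Let $s<s'$ be bad, $\e=s'-s$, and let $x,x'$ be the pinch points. Let $\gamma$ be a null geodesic of $g_s$, and write $x'=\gamma(0)+w$ in a chart. We have $K_s\subset K_{s'}$ and $x'\notin F_{s'}\cup P_{s'}$. By Lemma \ref{local},
\begin{equation}\label{pinch}
\begin{aligned}
\xi(w)+c\e&\le A|w|^2&&\text{if }\gamma(-1)\in K_s,\\
-\xi(w)+c\e&\le A|w|^2&&\text{if }\gamma(1)\in K_s.
\end{aligned}
\end{equation}

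\smallskip\noindent\textbf{First case:} The vectors in the relation are not all equal.

Apply \eqref{pinch} with $w=x'-x$ to the geodesics of the $v_l$ and the $v'_l$, and add the inequalities with weights $a_l$ and $b_l$. The linear terms cancel, so $c\e\le A|w|^2$. They are all bounded above by $A|w|^2$ and their weighted sum is zero, so each is $O(|w|^2)$. The constant depends on the least weight. Two of the covectors involved are linearly independent.

Split the parameters into countably many pieces. On each piece, we ask that the weights be bounded below, that $x$ stay in a small ball, and that these two covectors be close to a fixed independent pair. Let $\pi$ be the orthogonal projection onto the common kernel of this pair. On a small enough piece, $|w|\le2|\pi w|$, hence $\e\le C|\pi w|^2$. The kernel has dimension $n-2\le2$, so Corollary \ref{plane} applies.

\smallskip\noindent\textbf{Second case:} There is $v\in N^+(x)\cap N^-(x)$.

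The geodesic $\gamma$ of $v$ lies in $K_s$, and it avoids $F_s$ up to the point $x$. Fix finitely many charts covering $Q$, and a small $\ell>0$ to be chosen later. Constants denoted by $C$ will not depend on $\ell$. After splitting into countably many pieces, all the geodesics cross one slice at time $0$, and reach their pinch point at a time in $[\ell,2\ell]$.

Let $\gamma,z,\nu$ and $\gamma',z',\nu'$ be the data for $s$ and $s'$. We now write $w=z'-z$, and $x'=\gamma'(t')$. Both inequalities \eqref{pinch} apply at the point $\gamma(t')$. Together with the Lipschitz dependence of geodesics on their initial data and on $s$, they give
$$c\e\le A|\gamma'(t')-\gamma(t')|^2\le C\big(|w|^2+\ell^2|\nu-\nu'|^2+\ell^2\e^2\big).$$
By \eqref{balls}, we have $U^+_z\subset F_s\subset F_{s'}$. The ball $U^-_{z'}$ is disjoint from $F_{s'}$, because $\gamma'(\ell)\notin F_{s'}$. Lemma \ref{cross} gives
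$$\ell^2|\nu-\nu'|^2\le C\big(|w|^2+\ell|\nu\cdot w|\big).$$

We now bound $\nu\cdot w$. Since $z'\notin U_z^+$, we have $\nu\cdot w\le C|w|^2/\ell$. On the other hand, $z'\in K_{s'}$, so a closed $g_{s+2\e}$-timelike curve passes through $z'$ and $p$. By Proposition \ref{shadow}, there is a point $z''\in F_s$ within $C\e$ of $z'$. As $\gamma(\ell)\notin F_s$, this point is not in the $g_s$-past of $\gamma(\ell)$. Lemma \ref{local} then yields $-\xi(z''-z)\le A|z''-z|^2/\ell$. Altogether,
\begin{equation}\label{height}
\ell|\nu\cdot w|\le C\big(|w|^2+\ell\e+\e^2\big).
\end{equation}
Combining the last three displays, we get $\e\le C(|w|^2+\ell\e+\e^2)$.

Choose $\ell<1/4C$, and restrict $s$ to intervals of length less than $1/4C$. Then $\e\le2C|w|^2$, and \eqref{height} shows that $\nu\cdot w=O(|w|^2)$. Split again so that $z$ stays in a small ball and $\nu$ is close to a fixed $\nu_0$. If $\pi$ is the projection of the slice onto $\nu_0^\perp\simeq\R^{n-2}$, then $|w|\le2|\pi w|$. Corollary \ref{plane} applies once more.
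\end{proof}

\subsection{Construction of the isotopy}
Here $n$ is again arbitrary.

\begin{lemme}\label{field}
Assume that $g$ has no pinch point. There is a smooth compactly supported vector field $X$, with flow $\Phi^t$, such that every $g'$ close enough to $g$ has no pinch point and satisfies $\Phi^t(K_i)\subset F_i\cap P_i$ for all $i$ and all $t>0$.
\end{lemme}
\begin{proof}
Let $g'_j$ be $\mu_j$-close to $g$, with $\mu_j\to0$, and let $y_j\in K_i(g'_j)$ converge to $y$. A closed $g_{2\mu_j}$-timelike curve passes through $y_j$ and $p_i$, so $y\in K_i(g)$ by Proposition \ref{shadow}. If $y\in F_i(g)$, then $y_j\in F_i(g_j')$ for large $j$, and the same holds for $P_i$. Hence the sets $K_i$ and $\bigcup_xN^\pm(x)$ are compact, and upper semi continuous in the metric at $g$.

At each $x\in R(g)$, the absence of pinching lets us separate $0$ from the convex hull by a linear form. A partition of unity then gives $X$ such that
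$$g(X,v)<0\ \text{ for }v\in N^+(x),\qquad g(X,v)>0\ \text{ for }v\in N^-(x).$$
If $\kappa>0$ is small, the same inequalities hold for all $g'$ close to $g$ and for the fields $X$ and $X\pm\kappa T$. In particular $g'$ has no pinch point.

Let $Y=X\pm\kappa T$, and let $x\in K$, where $K$ is a class of $g'$. We claim that the $Y$-orbit of $x$ lies in $F$ for small positive times. This is clear if $x\in F$. Otherwise, apply Lemma \ref{local} to the geodesic of some $v\in N^+(x)$, for which $\xi(Y)>0$. The same argument works for $P$. Since $K$ is closed, it is positively invariant under the flow of $Y$.

For small $t>0$, uniformly in $x\in K$, the point $\Phi^t(x)$ is in the chronological future of the image of $x$ under the time $t$ flow of $X-\kappa T$. It is also in the chronological past of its image under that of $X+\kappa T$. Hence $\Phi^t(K)\subset F\cap P$ for small $t>0$, and by iteration for all $t>0$.
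\end{proof}

We define $\OO$ as the set of non degenerate metrics $g$ with compact recurrent set and no pinch point that satisfy the following condition:
\begin{itemize}
\item[$(*)$] for all $i,j$, either $p_i\ll_gp_j$, or there is $g'\succ g$ such that $p_j\notin I^+_{g'}(p_i)$.
\end{itemize}
This condition does not depend on the choice of the $p_i$ in their chronology classes.

\begin{proof}[Proof of Theorem \ref{sard}(2)]
By part (1), almost every $g_s$ is non degenerate. Around each such parameter, Proposition \ref{nopinch} applies on an open interval, after rescaling $h$. Countably many of these intervals cover all such parameters. Finally $(*)$ holds when $s\notin E_0$, as one sees by choosing the $p_i$ in $\mathcal D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $\OO$ is $C^1$-open by Lemmas \ref{confine}, \ref{open} and \ref{field} and Corollary \ref{spectral}, since each alternative in $(*)$ is open. Consider a metric $g$ with compact recurrent set and a $C^\infty$ neighbourhood of $g$. Choose $h$ so small that $g_s$, for $|s|\le1$, stays in this neighbourhood and is narrower than the metric $g^+$ of Lemma \ref{confine}. Theorem \ref{sard}(2) shows that $\OO$ is dense.

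Let $g\in\OO$, $R=R(g)$ and $V=V(g)=\operatorname{int}R$. By Lemma \ref{field}, the orbit of a point $y\in\partial R$ lies in $V$ for $t>0$ and outside $R$ for $t<0$. In a flow box around $y$, nearby orbits therefore cross $\partial R$ exactly once. Being closed, $\partial R$ is locally the graph of a continuous function. With Corollary \ref{spectral}, this proves (1). It also shows that $(y,t)\mapsto\Phi^t(y)$ identifies $\partial R\times\R$ with an open subset of $M$, in which $R$ is given by $t\ge0$.

Let $\delta>0$ be small. If $g'$ is close to $g$, then
$$\Phi^\delta(R)\subset V(g'),\qquad R(g')\subset\Phi^{-\delta}(V).$$
The first inclusion holds because $\Phi^\delta(R)$ is a compact subset of $V$, and the second by upper semi continuity. So $\partial R(g')$ lies in the region $|t|<\delta$. By Lemma \ref{field} it meets each orbit of this region exactly once. It is thus the graph of a continuous function $\theta:\partial R\to\,]-\delta,\delta[$. The map
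$$(y,t)\longmapsto\Big(y,\ t+\theta(y)\max\big(0,1-\tfrac{|t|}{2\delta}\big)\Big),$$
extended by the identity, is a homeomorphism of $M$ that sends $R$ onto $R(g')$. Scaling $\theta$ gives an isotopy to the identity, and points move by $O(\delta)$. The classes are the connected components of the recurrent set and the $p_i$ are fixed, so (2) follows.

Finally, a timelike curve goes from $K_i$ to $K_j$ if and only if $p_i\ll p_j$. By $(*)$, this relation is the same for $g$ and for nearby metrics, which proves (3).
\end{proof}

\section{Cauchy horizons}\label{sec:hor}

Let $S$ be a partial Cauchy hypersurface, that is, an acausal set without edge. Its future Cauchy horizon $H$ is closed, achronal, contained in $I^+(S)$, and ruled by past inextendible null geodesics. It is \textbf{compactly generated} if all these generators, followed to the past, enter and remain in one compact set.

\begin{proof}[Proof of Theorem \ref{horizons}]
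Let $(Q_j)$ be an exhaustion of $M$ by compact sets. Non degeneracy over $Q_j$ is open by Lemma \ref{open}. It is dense by Theorem \ref{sard}(1), applied with a small $h$. Non degenerate metrics are therefore residual.

Let $g$ be non degenerate, and let $\gamma:\,]-\infty,0]\to Q$ be an achronal null ray in a compact set (future rays are symmetric). The set $\Omega$ of limits of $\dot\gamma(t)$ as $t\to-\infty$ is non empty, compact, connected and invariant under the geodesic flow. Its orbits project to null lines, because achronality passes to limits.

These lines lie in $R(g)$. Indeed, let $\gamma_\infty$ be one of them, $x=\gamma_\infty(0)$ and $g'\succ g$. We have $\gamma_\infty(-1)\ll_{g'}x\ll_{g'}\gamma_\infty(1)$. The ray $\gamma$ passes close to $\gamma_\infty(1)$, and later close to $\gamma_\infty(-1)$, so $x\in V(g')$. Each of these lines is thus blue-shifted or red-shifted, hence incomplete. This proves (1).

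Now let $\gamma$ be a generator of a compactly generated horizon $H$. Choose $\tau$ such that $|\beta(\tau)|\ge2$ for all initial vectors in $\Lambda(g,Q)$. The sign of $\beta(\tau)$ is constant on $\Omega$.

Suppose that it is negative, so that $H\cap Q$ contains a red-shifted line $\gamma_\infty$. The function $\psi(t)=-\int_t^{+\infty}e^{\beta(u)-\beta(t)}du$ solves $\psi'+k\psi=1$ and stays between two negative constants. For small $\lambda>0$, the curve $\gamma_\infty[\lambda\psi]$ is timelike by \eqref{varT}. It is inextendible and stays in a compact subset of $I^+(S)\cap I^-(H)\subset\operatorname{int}D^+(S)$. This is impossible, since $\operatorname{int}D^+(S)$ is strongly causal.

All the lines in $\Omega$ are therefore blue-shifted. Along $\gamma$, we get $\beta(t+\tau)-\beta(t)\ge1$ for $t$ near $-\infty$. Hence $\omega(t)=O(e^{t/\tau})$, where $\tau$ depends only on $g$ and $Q$. This proves (2).
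\end{proof}

\begin{proof}[Proof of Corollary \ref{trichotomy}]
If $R(g)=\emptyset$, then $g$ has a temporal function and is stably causal \cite{BS}. If $R(g)=M$, then $V(g)=M$ by Theorem \ref{main}. Otherwise there is a point $x\in\partial R(g)$, and one of the sets $N^\pm(x)$ is not empty. This gives an achronal null ray in the compact set $R(g)$, and Theorem \ref{horizons}(1) applies.
\end{proof}

\end{document}
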